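\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{A short proof of the barricade theorem and of the locality of spectral invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ganor and Tanny showed that a Hamiltonian supported in a suitable domain of a closed symplectically aspherical manifold has a small perturbation, a barricade, that confines Floer trajectories to the domain. We give a short proof of this theorem in its full generality. It consists of one derivative computation, for the action functional with its integrand cut off, and one limit of translated solutions. The proof produces an open set of Hamiltonians with barricades. We use this to shorten the proofs of their locality theorem and max inequality for spectral invariants.
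\end{abstract}

\tableofcontents

\section{Introduction and results.}
The dynamics of a Hamiltonian supported in a domain $U$ takes place inside $U$. Its Floer complex is less obviously local, because the differential counts cylinders that may travel through the whole manifold. Ganor and Tanny \cite{GT} found that a small bump near $\partial U$ restricts the ways in which these cylinders can cross the boundary. They called the resulting structure a \emph{barricade}. The existence of barricades is the central theorem of their paper, and our purpose is to give a simpler proof of it.

The idea is visible in Morse theory. Suppose that the gradient of a positive function $f$ points outwards along the boundary of a domain. Let $\chi$ vanish inside the domain and increase to $1$ across a thin layer along its boundary. Then $\chi f$ does not increase along the flow of $-\nabla f$. Since it is zero inside and positive outside, no flow line leaves the domain. In Floer theory we multiply the \emph{integrand} of the action functional by $\chi$, and the same reasoning applies.

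\subsection{Results.}
We state two applications first, and the barricade theorem in Section~\ref{sec:tool}. Throughout, $(M^{2n},\omega)$ is closed, connected and symplectically aspherical, that is, $\omega$ and $c_1$ vanish on $\pi_2(M)$. Homology has $\Z_2$ coefficients, and $c(F;\alpha)$ is the spectral invariant of a Hamiltonian $F:M\times S^1\to\R$ and a non-zero class $\alpha\in H_*(M)$.

A \emph{domain} is the interior of a compact codimension-zero submanifold with non-empty smooth boundary. Its boundary has \emph{contact type} if near it there is an outward transverse vector field $Y$ with $\mathcal L_Y\omega=\omega$. The domain is \emph{Liouville} if such a field exists near its whole closure. A subset is \emph{incompressible} if the fundamental group of each of its components injects into $\pi_1(M)$.

\begin{defin}[\cite{GT}]
A domain is a \emph{CIB domain} if each of its components either has an incompressible boundary of contact type or is an incompressible Liouville domain.
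\end{defin}

\subsubsection{Locality of spectral invariants.}
\begin{thm}[{\cite[Theorem 1]{GT}}]\label{thm:local}
Let $U\subset M$ be a CIB domain. Let $\Psi:U\to N$ be a symplectic embedding onto a CIB domain in a closed connected symplectically aspherical manifold $N$. For every Hamiltonian $F$ supported in $U$,
\[
c_M(F;[M])=c_N(\Psi_*F;[N]),\qquad c_M(F;[pt])=c_N(\Psi_*F;[pt]),
\]
where $\Psi_*F$ equals $F\circ\Psi^{-1}$ on $\Psi(U)$ and zero elsewhere.
\end{thm}

\subsubsection{The max inequality.}
\begin{thm}[{\cite[Theorem 2]{GT}}]\label{thm:max}
If $F$ and $G$ are supported in disjoint CIB domains, then
\[
c(F+G;\alpha)\le\max\{c(F;\alpha),c(G;\alpha)\}
\]
for every non-zero $\alpha\in H_*(M)$, with equality for $\alpha=[M]$.
\end{thm}

\subsection{The main theorem: Barricades.}\label{sec:tool}
For $T>0$, let $\cH_T$ be the space of smooth functions $h(x,t,s)$ on $M\times S^1\times\R$ with $\partial_sh=0$ for $|s|\ge T$, with the $C^\infty$ topology. Its elements are called \emph{homotopies}, and $h_\pm:=h(\cdot,\cdot,\pm T)$ are their \emph{ends}. A Hamiltonian is regarded as a homotopy independent of $s$.

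\begin{defin}[\cite{GT}]\label{def:barricade}
Let $U_\circ\Subset U$ be open sets and let $J$ be an $\omega$-compatible almost complex structure. The pair $(h,J)$ has a \emph{barricade in $U$ around $U_\circ$} if no 1-periodic orbit of $h_\pm$ meets $\partial U\cup\partial U_\circ$, and each solution $u$ of the Floer equation from an orbit $x_-$ of $h_-$ to an orbit $x_+$ of $h_+$ satisfies:
\begin{enumerate}
\item if $x_-$ lies in $U_\circ$, then so does $u$;
\item if $x_+$ lies in $U$, then so does $u$.
\end{enumerate}
\end{defin}

\begin{thm}\label{thm:barricade}
Let $U$ be a CIB domain and let $H\in\cH_T$ be supported in $U\times S^1\times\R$. There are a domain $U_\circ\Subset U$ containing the support of $H$, a time-independent $J$ and a function $g:M\to\R$ with the following properties.
\begin{enumerate}
\item[(a)] For each small $\eps>0$ and every $h\in\cH_T$ close enough to $H+\eps g$, the pairs $(h,J)$ and $(h_\pm,J)$ have a barricade in $U$ around $U_\circ$.
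\item[(b)] There are homotopies $h$ arbitrarily $C^\infty$-close to $H$ for which these three pairs are Floer-regular and have a barricade in $U$ around $U_\circ$. If $H$ is independent of $s$, then $h$ can be taken independent of $s$.
\end{enumerate}
\end{thm}

Part (b) is \cite[Theorem 5]{GT}. It follows at once from part (a), because regular data are dense.

\subsection{Related works.}
The proof in \cite{GT} has two stages.\footnote{Numbers refer to the arXiv version of \cite{GT}.} First, a solution is made transverse to the boundary and cut along it. The Liouville form is estimated along the cut, following Abouzaid--Seidel \cite{AS} and Cieliebak--Oancea \cite{CO}. This yields action bounds and a separate confinement statement (Lemmas 3.2--3.4 there). Second, convergence to broken trajectories is used to show that the barricade survives perturbations which keep the periodic orbits fixed (Sections 9.2.1 and 9.3.1). For Theorems~\ref{thm:local} and~\ref{thm:max}, cobordisms of moduli spaces are then needed to compare different perturbations (Sections 9.3.2--9.3.3).

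Here one identity, Lemma~\ref{lem:identity}, gives both the action bounds and the confinement, and no solution is cut. For the second stage we translate each offending solution to its first exit time and take a single limit. This needs neither broken trajectories nor non-degeneracy, and it lets the orbits move. The cobordisms are replaced by Baire's theorem for Theorem~\ref{thm:local}, and by the energy identity for Theorem~\ref{thm:max}.

Several ingredients are borrowed. The bump, the reduction of locality to cycles of negative action, and the algebra of Section~\ref{sec:max} come from \cite{GT}. The truncated action is a variant of the filtration functional that McLean and Ritter \cite[Appendix D]{MR} use on the end of a convex manifold. We use it across a hypersurface in a closed manifold, where the CIB condition makes it single-valued. The first-exit argument is the usual reason why attractors persist in Conley's theory \cite{Co}.

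The equality in Theorem~\ref{thm:max} was first proved, for incompressible Liouville domains, by Humili\`ere, Le Roux and Seyfaddini \cite{HLS}. Tanny \cite{Ta} later obtained the inequality for the fundamental class on further manifolds by means of spectral killers. Mailhot \cite{Ma} adapted barricades to the Floer cohomology of Liouville domains. We do not revisit the applications in \cite{GT} to boundary depth and to the action selector of \cite{AHS}.

\subsection*{Structure of the paper.}
Section~\ref{sec:prelim} lists the standard facts that we use. Theorem~\ref{thm:barricade} is proved in Section~\ref{sec:barricade}, which relies only on Section~\ref{sec:analysis}. Theorems~\ref{thm:local} and~\ref{thm:max} are proved in Sections~\ref{sec:local} and~\ref{sec:max}.

\section{Preliminaries from Floer theory.}\label{sec:prelim}
\subsection{Solutions, compactness and regularity.}\label{sec:analysis}
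Fix a time-independent compatible $J$ and write $|v|^2=\omega(v,Jv)$. Define $X_F$ by $\omega(X_F,\cdot)=-dF$, and let $\cP(F)$ be the set of its contractible 1-periodic orbits. The action of a loop $x$ with capping disk $\bar x$ is
\[
\cA_F(x)=\int_0^1F(x(t),t)\,dt-\int_{\bar x}\omega .
\]
A \emph{solution for} $h\in\cH_T$ is a smooth map $u:\R\times S^1\to M$, with contractible loops $u(s,\cdot)$ and finite energy $E(u)=\int|\partial_su|^2$, that satisfies the Floer equation
\begin{equation}\label{eq:FE}\tag{FE}
\partial_tu=J\partial_su+X_h(u).
\end{equation}
It goes \emph{from $x_-$ to $x_+$} if $u(s,\cdot)\to x_\pm$ uniformly as $s\to\pm\infty$.

The following facts hold without any non-degeneracy assumption; see \cite[Sections 6.3--6.4]{HZ} and \cite[Proposition 2.1 and its proof]{AHS}.
\begin{itemize}
\item[(F1)] If $f_k\to f$ in $C^\infty$, then any sequence of 1-periodic orbits of the $f_k$ has a subsequence converging in $C^\infty$ to an orbit of $f$.
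\item[(F2)] Every solution $u$ for $h$ has \emph{limit orbits} $x_\pm\in\cP(h_\pm)$, that is, $C^\infty$-limits of $u(s,\cdot)$ along some sequences $s\to\pm\infty$. They satisfy
\begin{equation}\label{eq:energy}
E(u)=\cA_{h_-}(x_-)-\cA_{h_+}(x_+)+\int(\partial_sh)(u)\,ds\,dt .
\end{equation}
\item[(F3)] Let $h_k\to h$ in $\cH_T$, let $u_k$ be a solution for $h_k$, and let $s_k\in\R$. Then a subsequence of $u_k(\cdot+s_k,\cdot)$ converges in $C^\infty_{\rm loc}$ to a solution for an $s$-translate of $h$ or for one of its ends.
\end{itemize}
Fact (F1) is the Arzel\`a--Ascoli theorem. Fact (F3) is Gromov compactness: the energies are bounded by (F1) and \eqref{eq:energy}, and no sphere can bubble off.

A Hamiltonian or a homotopy is \emph{regular}, or forms a Floer-regular pair with $J$, if its ends are non-degenerate and the linearization of \eqref{eq:FE} is onto at every solution.
\begin{itemize}
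\item[(F4)] Regular Hamiltonians form a residual subset of $C^\infty(M\times S^1)$. Among the homotopies in $\cH_T$ with given regular ends, the regular ones form a residual subset.
\end{itemize}
For Hamiltonians see \cite[Theorem 5.1]{FHS} and \cite[Theorem 1.24]{Sa}. For homotopies this is the usual Sard--Smale argument \cite[Section 11.1]{AD}. That argument works for any prescribed $T$, since it only requires that no non-zero element $Z$ of the cokernel at $u$ annihilate all allowed perturbations. By unique continuation, $Z(s_0,t_0)\neq0$ at some point with $|s_0|<T$. Take $\eta=\rho(s,t)\phi(x)$, where $d\phi(Z(s_0,t_0))>0$ and $\rho\ge0$ is a bump concentrated near $(s_0,t_0)$. Then $\int d\eta(Z)\,ds\,dt>0$, as required.

\subsection{Spectral invariants and caps.}
For regular $f$, the Floer complex $CF_*(f)$ is generated by $\cP(f)$ and graded so that its homology is $H_*(M)$. A regular homotopy with regular ends gives a continuation map, which counts solutions and respects this identification. Let $\ell(z)$ be the largest action of an orbit in a chain $z$. Then $c(f;\alpha)$ is the minimum of $\ell$ over cycles representing $\alpha$. It extends to all Hamiltonians and satisfies
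\begin{equation}\label{eq:spectral}
|c(F;\alpha)-c(F';\alpha)|\le\|F-F'\|_{C^0},\qquad c(F;[M])=-c(\bar F;[pt]),
\end{equation}
where $\bar F(x,t)=-F(x,-t)$; see \cite{Sc}.

Let $h$ be a homotopy from a regular $f$ to $0$. By removal of singularities, its solutions extend smoothly to the plane $\Sigma=(\R\times S^1)\cup\{+\infty\}$. We call the extensions \emph{caps}, and call $h$ regular if the linearized operator is onto at every cap. Such $h$ are residual, as in (F4). The Piunikhin--Salamon--Schwarz isomorphism from Floer homology to $H_*(M)$ evaluates caps at $+\infty$; see \cite{PSS,Sc} and \cite[Section 12.1]{MS}. We need it only in the two extreme degrees.
\begin{itemize}
\item[(F5)] Let $h$ be a regular homotopy from $f$ to $0$. A cycle in $CF_0(f)$ represents $[pt]$ if and only if an odd number of caps start at its orbits. For generic $q\in M$, a cycle in $CF_{2n}(f)$ represents $[M]$ if and only if an odd number of caps with $u(+\infty)=q$ start at its orbits.
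\end{itemize}

\section{Barricades from a truncated action functional.}\label{sec:barricade}
We first confine the solutions of the explicit, degenerate homotopy $H+\eps g$. We do so under hypotheses that are closed under $C^\infty_{\rm loc}$ limits, so that the conclusion passes to nearby homotopies.

\subsection{The model.}\label{sec:model}
Put $\lambda=\iota_Y\omega$. The flow of $Y$ gives a coordinate $r$ near $\partial U=\{r=1\}$ with $dr(Y)=r$. Choose $\tau\in(0,1/8)$ so small that the collar $C=\{1-3\tau\le r\le1+\tau\}$ is defined and misses the support of $H$. Set
\[
r_\circ=1-2\tau,\qquad U_\circ=U\setminus\{r_\circ\le r<1\}.
\]
Let $R$ be the Reeb field of $\lambda|_{\partial U}$, extended to $C$ independently of $r$. Choose a compatible $J$ that on $C$ preserves the contact distribution and sends $Y$ to $R$. Then
\begin{equation}\label{eq:collar}
\lambda\circ J=dr,\qquad X_r=R,\qquad \lambda(R)=r,\qquad dr(R)=0\qquad\text{on }C.
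\end{equation}
Let $g$ be a smooth function of $r$, supported in the interior of $C$, such that
\[
|g|<\tfrac12,\qquad g=r-r_\circ\ \text{ near }\partial U_\circ,\qquad g=1-r\ \text{ near }\partial U.
\]
Take $\eps>0$ with $\eps\max|g'|$ smaller than every period of a closed Reeb orbit. The Hamiltonian vector field of $H_\pm+\eps g$ is $\eps g'(r)R$ on $C$, and it vanishes outside $U\cup C$. Hence:
\begin{itemize}
\item[($*$)] Every 1-periodic orbit of $H_\pm+\eps g$ that meets $C\cup(M\setminus U)$ is constant, at a critical point of $g$.
\end{itemize}
These choices serve simultaneously for all homotopies supported in $U\setminus C$.

\subsection{The truncated action.}
The incompressibility assumption enters the proof only through the next lemma. Forms on $M$ and their pullbacks to the universal cover $\widetilde M$ are denoted by the same letter.

\begin{lemma}\label{lem:primitive}
On $\widetilde M$, the form $\omega$ has a primitive $\theta$ that equals $\lambda$ over $C$.
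\end{lemma}
\begin{proof}
By asphericity and the Hurewicz theorem, $\omega=d\theta_0$ on $\widetilde M$. Let $A$ be the union of an open collar slightly larger than $C$ with those components of $U$ that are incompressible Liouville domains. Then $\lambda$ is defined on $A$, and $A$ is incompressible. The components of its preimage in $\widetilde M$ are thus simply connected, so $\lambda-\theta_0=d\phi$ there. Put $\theta=\theta_0+d(\rho\phi)$, where $\rho:M\to\R$ has compact support in $A$ and equals $1$ near $C$.
\end{proof}

Let $D$ be either $U_\circ$ or $U$. Let $L\subset\overline D\cap C$ be a thin closed layer along $\partial D$ on which $g$ is affine. Choose a smooth $\chi:M\to[0,1]$ that is $0$ on $D\setminus L$, is a non-decreasing function of $r$ on $L$, and is $1$ on $M\setminus D$. For a Hamiltonian $K$ and a contractible loop $x$ with lift $\tilde x$, define
\[
\cB_K(x)=\int_0^1(\chi K)(x(t),t)\,dt-\int_{\tilde x}\chi\theta .
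\]
The form $d(\chi\theta)=\chi\omega+d\chi\wedge\lambda$ descends to $M$. By Stokes' theorem, the last term is its integral over any capping disk of $x$. So $\cB_K$ does not depend on the lift, and it is a $C^1$-continuous function of the loop in $M$. It vanishes on loops that miss $\supp\chi$.

\begin{lemma}\label{lem:identity}
Let $K$ be a homotopy that equals $a(s)\,r$ on $L$, and let $u$ be a solution for $K$. Then $b(s):=\cB_{K(\cdot,\cdot,s)}(u(s,\cdot))$ satisfies
\[
b'(s)=-\int_0^1\Big(\chi\,|\partial_su|^2+\chi'\,(r_s^2+r_t^2)\Big)dt+\int_0^1\chi\,\partial_sK\,dt .
\]
Here $r_s,r_t$ are the derivatives of $r\circ u$, and the term with $\chi'=d\chi/dr\ge0$ is zero off $L$.
\end{lemma}
\begin{proof}
Differentiating under the integral gives
\begin{align*}
b'(s)-\int_0^1\chi\,\partial_sK\,dt
&=\int_0^1\Big(d(\chi K)(\partial_su)-d(\chi\theta)(\partial_su,\partial_tu)\Big)dt\\
&=\int_0^1\chi\Big(dK(\partial_su)-\omega(\partial_su,\partial_tu)\Big)dt\\
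&\qquad+\int_0^1\chi'\Big(r_s\big(K-\lambda(\partial_tu)\big)+r_t\,\lambda(\partial_su)\Big)dt .
\end{align*}
By \eqref{eq:FE}, $\omega(\partial_su,\partial_tu)=|\partial_su|^2+dK(\partial_su)$. On $L$ we have $X_K=a(s)R$. Applying $\lambda$ and $dr$ to \eqref{eq:FE} and using \eqref{eq:collar}, we get $\lambda(\partial_tu)=r_s+K$ and $r_t=-\lambda(\partial_su)$. Substituting these three relations proves the formula.
\end{proof}

The slope $a$ may have either sign, so the same identity handles both sides of the bump.

\begin{lemma}\label{lem:model}
Let $H$ be any homotopy supported in $U\setminus C$, and let $u$ be a solution for $H+\eps g$.
\begin{enumerate}
\item If $u(s,\cdot)\subset\overline{U_\circ}$ for all $s$ near $-\infty$, then $u$ lies in $U_\circ$.
\item If $u(s,\cdot)\subset\overline U$ for all $s$ near $+\infty$, then $u$ lies in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
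In the two cases take, respectively,
\[
D=U_\circ,\quad K=H+\eps(g+r_\circ)\qquad\text{and}\qquad D=U,\quad K=H+\eps(g-1).
\]
Adding a constant does not change \eqref{eq:FE}, so $u$ is a solution for $K$. Also $K=\pm\eps r$ on $L$, and $\chi K$ is independent of $s$ because $\chi H=0$. By Lemma~\ref{lem:identity}, the function $b(s)=\cB_K(u(s,\cdot))$ satisfies
\begin{equation}\label{eq:decay}
b'(s)\le-\int_0^1\chi(u)\,|\partial_su|^2\,dt .
\end{equation}

Let $x$ be an orbit of $K_\pm$. Since $g$ has no critical point in $L$, ($*$) leaves two possibilities. Either $x$ misses $\supp\chi$, and $\cB_K(x)=0$; or $x$ is a point outside $\overline D$, and $\cB_K(x)=K(x)$. The latter value is positive in the first case of the lemma and negative in the second.

Now let $x_\pm$ be limit orbits of $u$. In the first case $x_-\subset\overline D$, so $\cB_K(x_-)=0\le\cB_K(x_+)$. In the second case $x_+\subset\overline D$, so $\cB_K(x_-)\le0=\cB_K(x_+)$. Either way $b(-\infty)\le b(+\infty)$, and \eqref{eq:decay} forces $\chi(u)\,\partial_su\equiv0$. Therefore
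\[
\partial_s\big(\chi(u)^2\big)=2\chi(u)\,d\chi(\partial_su)=0 .
\]
As $\chi$ vanishes on the limit orbit that lies in $\overline D$, we get $\chi\circ u\equiv0$. Thus $u$ lies in $D$.
\end{proof}

\subsection{Passing to nearby homotopies.}
\begin{proof}[Proof of Theorem~\ref{thm:barricade}]
(a) Put $h^0=H+\eps g$. It suffices to show that $(h,J)$ has a barricade for all $h$ near $h^0$, since the same statement for $H_\pm$ takes care of the ends. By ($*$) and (F1), no orbit of $h_\pm$ meets $\partial U\cup\partial U_\circ$ when $h$ is near $h^0$.

Suppose that condition 1 of Definition~\ref{def:barricade} fails for solutions $u_k$ of homotopies $h_k\to h^0$. The loops $u_k(s,\cdot)$ lie in $U_\circ$ for $s$ near $-\infty$, so there is a smallest $s_k$ for which $u_k(s_k,\cdot)$ meets $\partial U_\circ$. By (F3), a subsequence of $u_k(\cdot+s_k,\cdot)$ converges to a solution $u$ for $H'+\eps g$, where $H'$ is a translate or an end of $H$. Then $u(s,\cdot)\subset\overline{U_\circ}$ for $s\le0$, while $u(0,\cdot)$ meets $\partial U_\circ$. This contradicts Lemma~\ref{lem:model}(1).

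If condition 2 fails, let $s_k$ be the largest $s$ for which $u_k(s,\cdot)$ meets $\partial U$. The limit now lies in $\overline U$ for $s\ge0$ and meets $\partial U$, contradicting Lemma~\ref{lem:model}(2).

(b) Given a neighborhood of $H$, take $\eps$ so small that it contains $h^0$. By (F4), choose regular Hamiltonians $f_\pm$ close to $h^0_\pm$. For a fixed smooth step function $\beta(s)$ that goes from $1$ to $0$ on $[-T,T]$, the homotopy
\[
h^0+\beta\,(f_--h^0_-)+(1-\beta)(f_+-h^0_+)
\]
has ends $f_\pm$ and is close to $h^0$. By (F4) it can be approximated by a regular $h\in\cH_T$ with the same ends, and part (a) applies to $h$. If $H$ is independent of $s$, take $h=f_-$.
\end{proof}

\section{Locality of spectral invariants.}\label{sec:local}
A cycle of sufficiently negative action consists of orbits in $U_\circ$. Whether it represents $[pt]$ is decided by counting caps. We show that these caps also stay in $U_\circ$, and then choose data on $M$ and $N$ that agree there.

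Let $F$ be supported in a CIB domain $U$, and make the choices of Section~\ref{sec:model}. By Theorem~\ref{thm:barricade}(a), ($*$) and (F1), every Hamiltonian $f$ close enough to $F+\eps g$ has a barricade, satisfies $\|f-F\|_{C^0}<\eps$, and has the following property:
\begin{equation}\label{eq:small}
\text{every orbit in $\cP(f)$ either lies in $U_\circ$ or has action in $(-\eps,\eps)$.}
\end{equation}
Fix a smooth non-increasing $\beta(s)$ that equals $1$ for $s\le-1$ and $0$ for $s\ge1$.

\begin{lemma}\label{lem:caps}
If $h\in\cH_1$ has $h_+=0$ and is close enough to $\beta\cdot(F+\eps g)$, then every cap that starts at an orbit in $U_\circ$ lies in $U_\circ$.
\end{lemma}
\begin{proof}
Otherwise there are $h_k\to\beta\cdot(F+\eps g)$ and caps $u_k$ that start in $U_\circ$ and first meet $\partial U_\circ$ at $s_k\in(-\infty,+\infty]$. If $s_k\to-\infty$ along a subsequence, translating by $s_k$ contradicts Lemma~\ref{lem:model}(1) as before. So the $s_k$ are bounded below. Since the energies are bounded and no sphere bubbles off, a subsequence of $u_k$ converges on compact subsets of $\Sigma$ to a cap $u$. This cap lies in $\overline{U_\circ}$ for $s$ near $-\infty$, and it meets $\partial U_\circ$.

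Apply Lemma~\ref{lem:identity} to $u$ with $D=U_\circ$ and $K=\beta\cdot(F+\eps(g+r_\circ))$. Since $\chi\,\partial_sK\le0$, inequality \eqref{eq:decay} holds. As in Lemma~\ref{lem:model}, the limit orbit at $-\infty$ misses $\supp\chi$ and $b(-\infty)=0$. Also $b(+\infty)=0$, because $K_+=0$ and the loops shrink to a point. Hence $\chi(u)\,\partial_su\equiv0$ and $\chi\circ u\equiv0$, which contradicts $\chi=1$ on $\partial U_\circ$.
\end{proof}

\begin{lemma}\label{lem:sign}
If $F$ is supported in a CIB domain, then $c(F;[pt])\le0\le c(F;[M])$.
\end{lemma}
\begin{proof}
Take a regular $f$ near $F+\eps g$, a regular homotopy from $f$ to $0$ as in Lemma~\ref{lem:caps}, and a generic point $q\notin\overline U$. No cap starting in $U_\circ$ passes through $q$. By (F5), every cycle representing $[M]$ contains an orbit outside $U_\circ$. So $c(f;[M])>-\eps$ by \eqref{eq:small}. Letting $\eps\to0$ gives $c(F;[M])\ge0$. The other inequality follows from this one for $\bar F$ and \eqref{eq:spectral}.
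\end{proof}

We now turn to the setting of Theorem~\ref{thm:local}. Recall that a CIB domain is incompressible. Indeed, suppose that a loop in a component with incompressible boundary bounds a disk. Make the disk transverse to that boundary, replace the subdisks enclosed by the outermost intersection circles by disks in the boundary, and push the result inwards.

Thus $U$ is incompressible in $M$ and $\Psi(U)$ is incompressible in $N$. Both facts persist when we shrink $U$ slightly along $Y$, keeping the support of $F$ inside. After this, $\Psi$ is defined near $\overline U$, and $\Psi(U)$ is a CIB domain for the field $\Psi_*Y$. Indeed, Liouville components remain Liouville, and a boundary that is incompressible in $M$ is incompressible in $\overline U$, hence in $N$.

We identify a neighborhood of $\overline U$ with its image and write $F$ for $\Psi_*F$. On the two manifolds we use the same $C$, $U_\circ$, $g$ and $\eps$, and almost complex structures that agree on $U\cup C$.

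\begin{lemma}[Set-up]\label{lem:setup}
There are regular Hamiltonians $f_M,f_N$ and regular homotopies $h_M,h_N$ from them to $0$, arbitrarily close to $F+\eps g$ and $\beta\cdot(F+\eps g)$ respectively, such that $f_M=f_N$ and $h_M=h_N$ on $U_\circ$.
\end{lemma}
\begin{proof}
The pairs of Hamiltonians on $M$ and $N$ that agree on $U_\circ$ form a Fr\'echet space. Its two projections are onto: multiply a given Hamiltonian by a cut-off that is supported in $U$ and equals $1$ on $U_\circ$, and move it to the other manifold. By the open mapping theorem the projections are open, so preimages of residual sets are residual. By (F4) and Baire's theorem, the pairs with both entries regular are dense. Fix such a pair $(f_M,f_N)$ near $F+\eps g$. Now repeat the argument for pairs $(\eta_M,\eta_N)$ supported in $|s|\le1$ and agreeing on $U_\circ$, with $h_M=\beta f_M+\eta_M$ and $h_N=\beta f_N+\eta_N$.
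\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Choose the data of Lemma~\ref{lem:setup} so close to the models that the barricade, \eqref{eq:small} and Lemma~\ref{lem:caps} hold on both manifolds. The orbits in $U_\circ$ span subcomplexes of $CF_*(f_M)$ and $CF_*(f_N)$. By incompressibility, a loop in $U$ that is contractible in either manifold has a capping disk in $U$. So the two subcomplexes have the same generators, with the same actions and degrees. Their differentials and cap counts also agree, because all the solutions and caps involved lie in $U_\circ$.

By \eqref{eq:small}, every chain with $\ell\le-\eps$ belongs to this common subcomplex. By (F5), a cycle in it represents $[pt]$ on $M$ if and only if it does so on $N$. Therefore
\[
\min\{c_M(f_M;[pt]),-\eps\}=\min\{c_N(f_N;[pt]),-\eps\}.
\]
Letting $\eps\to0$ and using Lemma~\ref{lem:sign}, we obtain $c_M(F;[pt])=c_N(F;[pt])$. The statement for the fundamental classes follows from this one for $\bar F$ and \eqref{eq:spectral}.
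\end{proof}

\section{Spectral invariants of disjointly supported Hamiltonians.}\label{sec:max}
For an open set $X$, let $\pi_X$ be the projection of a Floer complex onto the span of the orbits contained in $X$.

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $U$ and $V$ be the domains containing the supports of $F$ and $G$. After a slight shrinking their closures are disjoint. Make the choices of Section~\ref{sec:model} for the CIB domain $U\cup V$, with inner domain $U_\circ\cup V_\circ$. Add $\eps g$ to the linear homotopies from $F$ and from $G$ to $F+G$. Approximate the results by regular homotopies $h^F,h^G$ with regular ends and a common right end $k$. Let $\Phi_F,\Phi_G$ be their continuation maps. For close enough approximations we have:
\begin{enumerate}
\item[(i)] A solution that ends in $U$ or $V$, or starts in $U_\circ$ or $V_\circ$, lies in that set. This follows from Theorem~\ref{thm:barricade}(a) and connectedness.
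\item[(ii)] The orbits of $h^F_-$ outside $U_\circ$, of $h^G_-$ outside $V_\circ$, and of $k$ outside $U\cup V$ have actions in $(-\eps,\eps)$, as in \eqref{eq:small}.
\item[(iii)] The maps $\pi_U\Phi_F$ and $\pi_V\Phi_G$ raise $\ell$ by at most $\eps$. This follows from (i) and \eqref{eq:energy}, since $\partial_sh^F$ is as small as we like on $U$, and $\partial_sh^G$ is on $V$.
\end{enumerate}
Let $z_F\in CF_*(h^F_-)$ and $z_G\in CF_*(h^G_-)$ represent $\alpha$ with minimal $\ell$.

Suppose that $c(F;\alpha)<0$. For small $\eps$, (ii) shows that $z_F$ lies in $U_\circ$, so $\Phi_Fz_F=\pi_U\Phi_Fz_F$ by (i). Using (iii) and letting $\eps\to0$, we get
\begin{equation}\label{eq:negative}
c(F+G;\alpha)\le c(F;\alpha).
\end{equation}
The case $c(G;\alpha)<0$ is symmetric.

Now suppose that both invariants are non-negative. Choose $p\in CF_*(k)$ with $\partial p=\Phi_Fz_F+\Phi_Gz_G$. The cycle $z=\Phi_Fz_F+\partial\pi_Vp$ represents $\alpha$. By (i), $\pi_U\partial\pi_V=0$ and $\pi_V\partial\pi_V=\pi_V\partial$. Hence $\pi_Uz=\pi_U\Phi_Fz_F$ and $\pi_Vz=\pi_V\Phi_Gz_G$. By (ii) and (iii),
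\[
\ell(z)\le\max\{\ell(z_F),\ell(z_G),0\}+\eps ,
\]
and the inequality of the theorem follows as $\eps\to0$.

Finally, for $\alpha=[pt]$ inequality \eqref{eq:negative} always holds. Indeed, if $c(F;[pt])$ is not negative, then $c(F+G;[pt])\le0=c(F;[pt])$ by Lemma~\ref{lem:sign}. Applying this to $\bar F,\bar G$ and using \eqref{eq:spectral} gives $c(F+G;[M])\ge c(F;[M])$, and likewise for $G$. This proves the equality for $[M]$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHS} A.~Abbondandolo, C.~Haug and F.~Schlenk, \emph{A simple construction of an action selector on aspherical symplectic manifolds}, Enseign. Math. 65; arXiv:1902.00731.

\bibitem{AS} M.~Abouzaid and P.~Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. 14 (2010), 627--718.

\bibitem{AD} M.~Audin and M.~Damian, \emph{Morse theory and Floer homology}, Springer, 2014.

\bibitem{CO} K.~Cieliebak and A.~Oancea, \emph{Symplectic homology and the Eilenberg--Steenrod axioms}, Algebr. Geom. Topol. 18 (2018), 1953--2130.

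\bibitem{Co} C.~Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series 38, Amer. Math. Soc., 1978.

\bibitem{FHS} A.~Floer, H.~Hofer and D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995), 251--292.

\bibitem{GT} Y.~Ganor and S.~Tanny, \emph{Floer theory of disjointly supported Hamiltonians on symplectically aspherical manifolds}, Algebr. Geom. Topol. 23 (2023), 645--732; arXiv:2005.11096.

\bibitem{HZ} H.~Hofer and E.~Zehnder, \emph{Symplectic invariants and Hamiltonian dynamics}, Birkh\"auser, 1994.

\bibitem{HLS} V.~Humili\`ere, F.~Le Roux and S.~Seyfaddini, \emph{Towards a dynamical interpretation of Hamiltonian spectral invariants on surfaces}, Geom. Topol. 20 (2016), 2253--2334.

\bibitem{Ma} P.-A.~Mailhot, \emph{The spectral diameter of a Liouville domain}, arXiv:2205.04618.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

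\bibitem{MR} M.~McLean and A.~F.~Ritter, \emph{The McKay correspondence for isolated singularities via Floer theory}, arXiv:1802.01534.

\bibitem{PSS} S.~Piunikhin, D.~Salamon and M.~Schwarz, \emph{Symplectic Floer--Donaldson theory and quantum cohomology}, in: Contact and symplectic geometry, Cambridge Univ. Press, 1996, 171--200.

\bibitem{Sa} D.~Salamon, \emph{Lectures on Floer homology}, in: Symplectic geometry and topology, IAS/Park City Math. Ser. 7, Amer. Math. Soc., 1999, 143--229.

\bibitem{Sc} M.~Schwarz, \emph{On the action spectrum for closed symplectically aspherical manifolds}, Pacific J. Math. 193 (2000), 419--461.

\bibitem{Ta} S.~Tanny, \emph{A max inequality for spectral invariants of disjointly supported Hamiltonians}, arXiv:2102.07487.
\end{thebibliography}

\end{document}
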